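\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{On admissible estimation of location when the scale is unknown:\\ a dichotomy for general error distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under normal errors, the standard admissibility boundaries for estimators of location are the same whether or not the scale is known. We show that this is exceptional. Take a location--scale model with a known error density that is positive or symmetric, and scaled quadratic loss. Under a moment condition, Pitman's best equivariant estimator of a $p$-dimensional location is admissible if and only if $p\le 2$ and it is also Pitman's estimator for each known value of the scale. For independent errors with a regular density, the second condition forces normality. Thus Pitman's estimator of a \emph{single} location parameter is inadmissible for logistic, Laplace and all other regular non-normal samples of size at least three, and for Cauchy samples of size at least four. The same phenomenon occurs in linear regression. On the other side of the dichotomy, we extend the admissibility theorem of Maruyama and Strawderman (2023, Bernoulli) to non-normal errors and to priors that need not be spherical or normal mixtures. In particular, the generalized Bayes estimator under the joint Stein prior is admissible among all estimators, simultaneously for every spherically symmetric error density with a finite moment of order greater than four.
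\end{abstract}

\section{Introduction}
We study admissibility in the canonical location--scale model
\begin{equation}\label{model}
 X=\theta+\sigma\xi\in\mbR^p,\qquad U=\sigma\zeta\in\mbR^n,
\end{equation}
where $\theta\in\mbR^p$ and $\sigma>0$ are unknown, $p,n\ge1$, and the error $(\xi,\zeta)$ has a known density $f$ on $\mbR^N$, $N=p+n$. The loss is
\begin{equation}\label{loss}
 \|\delta-\theta\|^2/\sigma^2 .
\end{equation}
In a linear model, $X$ is the least squares estimator and $U$ is the residual vector.

Put $R=\|\zeta\|$ and $A=\zeta/R=U/\|U\|$, so that $A$ is ancillary. Conditional expectations are defined through conditional densities. Throughout we assume the following.
\begin{description}
\item[F1] For some $\tau\in(0,1]$, $E[(\|\xi\|+R)^{2+\tau}\mid A]<\infty$ almost surely.
\end{description}
The estimators that are equivariant under translations and changes of scale have the form $X+\|U\|t(A)$. The best of them is the estimator of \cite{Pitman-1939},
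\begin{equation}\label{pitman}
 \delta_0=X+\|U\|t_0(A),\qquad t_0(A)=-\frac{E[R\xi\mid A]}{E[R^2\mid A]} .
\end{equation}
Its standardized error $e=(\delta_0-\theta)/\sigma=\xi+Rt_0(A)$ satisfies $E[Re\mid A]=0$.

When $\sigma$ is known, Pitman's estimator is admissible for $p\le2$ and inadmissible for $p\ge3$, for essentially every error distribution with enough moments \citep{Stein-1959,James-Stein-1961,Brown-1966}. Admissibility in the presence of a nuisance parameter is a long-standing difficulty, noted already by \cite{James-Stein-1961} and \cite{Brewster-Zidek-1974}. For normal errors the critical dimension does not change when $\sigma$ is unknown. \cite{MS-2023} showed that, for a family of hierarchical priors, the finer boundary given by the theory of \cite{Brown-1971} does not change either.

For general errors the answer depends on which of two cases holds:
\begin{align}
&\text{\textbf{CASE I}}\quad E[e\mid\zeta]\neq0\text{ with positive probability},\label{case1}\\
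&\text{\textbf{CASE II}}\quad E[e\mid\zeta]=0\text{ almost surely}.\label{case2}
\end{align}
Pitman's estimator for known $\sigma$ is $\delta_0-\sigma E[e\mid\zeta=U/\sigma]$. So CASE II says that knowledge of $\sigma$ would not alter Pitman's estimator. Spherically symmetric errors belong to CASE II, with $\delta_0=X$. In CASE I we need one more condition.
\begin{description}
\item[F2] Either $f>0$ almost everywhere, or $f(-y)=f(y)$ for all $y$.
\end{description}
Our main result is the following dichotomy.

\begin{thm}\label{thm.main}\mbox{}
\begin{enumerate}
\item In CASE I, under F1 and F2, $\delta_0$ is inadmissible for every $p\ge1$. Some scale equivariant estimator has strictly smaller risk at every $(\theta,\sigma)$.
\item In CASE II, if $f$ has a finite moment of order greater than four, $\delta_0$ is admissible if and only if $p\le2$.
\end{enumerate}
\end{thm}

With independent errors, CASE I is the rule. Consider the regression model
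\begin{equation}\label{regression}
 Y=D\theta+\sigma\varepsilon,\qquad \varepsilon_1,\dots,\varepsilon_N\text{ independent with density }f_0 .
\end{equation}
It takes the form \eqref{model} with $X=(D^\T D)^{-1}D^\T Y$ and $U$ the residual vector in orthonormal coordinates. We assume that the $N\times p$ matrix $D$ has no zero row and keeps rank $p$ when any two rows are deleted. For a single sample, $D=(1,\dots,1)^\T$, this means $N\ge3$. We call $f_0$ \emph{regular} if it is absolutely continuous with $\int(1+|t|)|f_0'(t)|\rd t<\infty$, and is either positive everywhere or even with $f_0(0)>0$. The integral is finite for every absolutely continuous unimodal density.

\begin{thm}\label{thm.iid}
In model \eqref{regression}, let $f_0$ be regular and assume F1. Then Pitman's estimator $\delta_0$ is admissible if and only if $f_0$ is normal, the least squares estimator is unbiased, and $p\le2$.
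\end{thm}

Condition F1 holds whenever $f_0$ has a moment of order greater than two. So Pitman's estimator of the location of a logistic, Laplace, Gumbel or contaminated normal sample of size $N\ge3$ is inadmissible when the scale is unknown. Cauchy samples are covered for $N\ge4$ (Remark \ref{rem.cauchy}).

We next consider the generalized Bayes estimator $\delta_\pi$ under the prior
\begin{equation}\label{prior}
 \pi(\mu)\,\rd\mu\,\frac{\rd\sigma}{\sigma},\qquad \mu=\theta/\sigma .
\end{equation}
Write $\br{\mu}=(1+\|\mu\|^2)^{1/2}$. We say that $\pi$ has \emph{index} $\beta$ if it is continuously differentiable on $\mbR^p\setminus\{0\}$ and, for some $\alpha,c,C>0$,
\begin{equation}\label{index}
 \pi(\mu)\ge c\br{\mu}^{\beta-p},\qquad
 \pi(\mu)+\|\mu\|\,\|\nabla\pi(\mu)\|\le C\,\frac{\min(1,\|\mu\|)^{\alpha}}{\|\mu\|^{p}}\br{\mu}^{\beta}.
\end{equation}
For $p\ge3$, the Stein prior $\|\mu\|^{2-p}$ has index $2$. The condition on the errors is as follows.
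\begin{description}
\item[F3] $f(y)\le C\|y\|^{-N}(1+\|y\|)^{-\nu}$ for some $\nu>4$, and
$\displaystyle\inf_{\|\omega\|=1}\int_0^\infty\!\!\int_{\mbR^p} r^{n+1}f(x,r\omega)\,\rd x\,\rd r>0$.
\end{description}
This implies F1. The infimum is positive if $f$ is spherically symmetric or is bounded below near the origin.

\begin{thm}\label{thm.bayes}
Assume F3 and let $\pi$ have index $\beta$. In CASE II, $\delta_\pi$ is admissible among all estimators if $0\le\beta\le2$. In CASE I, it is admissible among all estimators if $\beta=0$.
\end{thm}

For spherically symmetric errors and the Stein prior, the pointwise bound in F3 can be dropped.

\begin{thm}\label{thm.spherical}
Let $p\ge3$. The estimator
\begin{equation}\label{harmonic}
 \delta_{\mathrm H}=\left(1-\frac{\int_0^1 t^{p/2-1}(1+t\|X\|^2/\|U\|^2)^{-N/2-1}\rd t}{\int_0^1 t^{p/2-2}(1+t\|X\|^2/\|U\|^2)^{-N/2-1}\rd t}\right)X
\end{equation}
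is admissible among all estimators for every spherically symmetric density $f$ with a finite moment of order greater than four.
\end{thm}

The following remarks place these results among earlier ones.

\begin{remark}
\cite{Stein-1964} and \cite{Brown-1968} proved that the best equivariant estimator of \emph{scale} is inadmissible when the location is unknown. \cite{Zidek-1969,Zidek-1971} did the same for normal quantiles; that problem is model \eqref{model} with normal errors and $E\xi\ne0$, an instance of CASE I. Like these authors and \cite{Brewster-Zidek-1974}, we improve by means of a statistic that is scale invariant but not translation invariant. For nuisance \emph{location} parameters, \cite{Portnoy-1975} and \cite{Berger-1976} showed that inadmissibility can occur when fewer than three coordinates are estimated. Our expansion of the risk is in the spirit of that work and of \cite{Brown-1979}.

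\cite{KLR-1965,KLR-1973} characterized the normal law by admissibility of the \emph{sample mean}. Their theorem compares the mean with Pitman's estimator, whereas Theorem \ref{thm.iid} concerns Pitman's estimator itself. We use their argument as the last step of our proof. To our knowledge, Part 1 of Theorem \ref{thm.main} and Theorem \ref{thm.iid} are new. The admissibility half of Part 2 is essentially the known scale theorem of \cite{Stein-1959} and \cite{James-Stein-1961}; for spherical errors see \cite{MS-2020}.
\end{remark}

\begin{remark}\label{rem.MS}
For normal errors, \cite{MS-2021,MS-2023} studied the priors
\[
 \pi(\mu)\propto\int_0^\infty g^{-p/2}\exp\Big(-\frac{\|\mu\|^2}{2g}\Big)\frac{1}{(g+1)^{a+2}}\Big(\frac{g}{g+1}\Big)^b\rd g,\qquad a>-\frac p2-1,\ b>-1 .
\]
The later paper proves admissibility for $-2<a\le-1$, and for $a=-2$ with $b\ge0$. For inadmissibility when $a<-2$, see \cite{MS-2017}. These priors have index $\beta=-2(a+1)$. To see this, split the integral at $g=1$, use $\int_0^\infty g^{(t-p)/2-1}\exp\{-\|\mu\|^2/(2g)\}\rd g\propto\|\mu\|^{t-p}$ for $t<p$, and note that $\|\mu\|\|\nabla\pi(\mu)\|\le C\pi(\mu/2)$. Hence Theorem \ref{thm.bayes} contains the main theorem of \cite{MS-2023}, and also covers $a=-2$ with $-1<b<0$.

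Our proof follows theirs in using the method of \cite{Blyth-1951} and \cite{Brown-Hwang-1982} with cutoffs in $\log\|\mu\|$ and $\log\sigma$ that widen at the same rate. Other sufficient conditions with an unknown scale are given by \cite{Brown-Fox-1974} and, for normal errors, by \cite{Brown-Han}.
\end{remark}

\begin{remark}
Under spherical errors, $\delta_{\mathrm H}$ is generalized Bayes for the Stein prior whatever the density, and it dominates the James--Stein estimator when the density is unimodal \citep{Maruyama-2003}. It is also minimax \citep{CFR-1989}. \cite{MS-2020} proved that it is admissible \emph{within a class of equivariant estimators}, for positive differentiable densities under a tail condition that, for the multivariate $t$, requires more than six degrees of freedom. They named admissibility among all estimators as the ultimate goal, and reached it for normal errors in \cite{MS-2023}. Theorem \ref{thm.spherical} reaches it under a moment condition alone.
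\end{remark}

\begin{remark}
Some condition like F2 is needed. \cite{Rukhin-1986} found a range of quantiles of the exponential distribution whose best equivariant estimators are admissible, and this range includes problems in CASE I. Theorem \ref{thm.iid} fails for uniform samples, where $\delta_0$ is the midrange, and for symmetric light-tailed samples of size two, where it is the mean; both are in CASE II. The first assertion of Theorem \ref{thm.bayes} fails in CASE I. Indeed, for $p\le2$ the flat prior has index $p$ and gives an equivariant estimator, which is inadmissible under F2 by Theorem \ref{thm.main}.

We do not decide whether every index $\beta>0$ leads to inadmissibility in CASE I. Also, the improvement constructed below is designed only to prove inadmissibility, and we make no claim that the gain is large.
\end{remark}

Section \ref{sec:expression} derives the two risk comparisons on which the proofs rest. Sections \ref{sec:CASEI} and \ref{sec:CASEII} prove the two parts of Theorem \ref{thm.main}. Section \ref{sec:iid} proves Theorem \ref{thm.iid}, and Section \ref{sec:bayes} proves Theorems \ref{thm.bayes} and \ref{thm.spherical}. Three technical lemmas are proved in the Appendix. The letters $c$ and $C$ denote positive constants that may change from line to line.

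\section{The form of the estimators and risk differences}\label{sec:expression}
For inadmissibility we use the scale equivariant estimators
\begin{equation}\label{perturb}
 \delta_0+\lambda\|U\|\gamma(Z,A),\qquad Z=\frac{\delta_0}{\|U\|}=\frac{\mu+e}{R},\quad\lambda>0 .
\end{equation}
Let
\[
 \mcL(\mu)=E[R\,e^\T\gamma(Z,A)],\qquad \mcQ(\mu)=E[R^2\|\gamma(Z,A)\|^2].
\]

\begin{lemma}\label{lem.perturb}
Assume $E\|e\|^2<\infty$. Suppose that $\mcL\le-q$ and $\mcQ\le Cq$ for some function $q:\mbR^p\to(0,\infty)$. Then, for $\lambda=1/C$, the estimator \eqref{perturb} has strictly smaller risk than $\delta_0$ at every $(\theta,\sigma)$.
\end{lemma}
\begin{proof}
The risk difference is $E\|e+\lambda R\gamma\|^2-E\|e\|^2=2\lambda\mcL+\lambda^2\mcQ\le-q/C$.
\end{proof}

For admissibility, write the data as $x=rz$, $u=r\omega$ with $r=\|u\|$, and the errors as $\xi=Rw$, $\zeta=R\omega$. Every estimator has the form $x+r\gamma(z,r,\omega)$, and its loss is $R^2\|w+\gamma\|^2$. The law of $(w,R,\omega)$ is $Q_\omega(\rd w,\rd R)\,\rd\omega$, where $\rd\omega$ is surface measure and
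\[
 Q_\omega(\rd w,\rd R)=f(Rw,R\omega)R^{N-1}\rd w\,\rd R .
\]
For fixed errors, the parameters and the data are related by
\begin{equation}\label{change}
 \mu=R(z-w),\qquad \sigma=r/R,\qquad \rd\mu\,\rd\sigma/\sigma=R^p\,\rd z\,\rd r/r .
\end{equation}
Put $\rd\varsigma=\rd z\,(\rd r/r)\,\rd\omega$ and
\begin{equation}\label{MM}
 m_\pi(\psi)=\iint\psi\,R^{p+2}\pi(R(z-w))\,Q_\omega(\rd w,\rd R).
\end{equation}
Inside $m_\pi$, functions of $(\mu,\sigma)$ are evaluated according to \eqref{change}. For $k>0$, the integrated risk of $x+r\gamma$ under the prior $k(\mu,\sigma)\pi(\mu)\rd\mu\,\rd\sigma/\sigma$ is
\begin{equation}\label{intrisk}
 \int m_\pi(k\|w+\gamma\|^2)\,\rd\varsigma .
\end{equation}
The generalized Bayes estimator therefore corresponds to $\gamma_*=-m_\pi(kw)/m_\pi(k)$. In particular $\delta_\pi=x+r\gamma_\pi$ with $\gamma_\pi=-m_\pi(w)/m_\pi(1)$.

\begin{lemma}\label{lem.blyth}
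Suppose that the prior $k\pi\,\rd\mu\,\rd\sigma/\sigma$ is finite and that $x+r\gamma$ has bounded risk. If the risk of $x+r(\gamma+\Delta)$ is nowhere larger, then
\[
 \int\|\Delta\|^2m_\pi(k)\,\rd\varsigma\le2\int\|\Delta\|\,\|\gamma-\gamma_*\|\,m_\pi(k)\,\rd\varsigma\le4\int\|\gamma-\gamma_*\|^2m_\pi(k)\,\rd\varsigma .
\]
\end{lemma}
\begin{proof}
Both integrated risks are finite. Completing the square in \eqref{intrisk} shows that, in $L^2(m_\pi(k)\rd\varsigma)$, the norm of $\gamma-\gamma_*$ is finite and is at least that of $\Delta+\gamma-\gamma_*$. Expanding the square gives the first inequality. The Cauchy--Schwarz inequality then gives the second.
\end{proof}

\section{CASE I}\label{sec:CASEI}
This section proves Part 1 of Theorem \ref{thm.main}. If $E\|e\|^2=\infty$, the estimator $0$ is strictly better than $\delta_0$ everywhere, so assume $E\|e\|^2<\infty$. Choose a coordinate in which $E[e\mid\zeta]$ is not almost surely zero. We modify only that coordinate of $\delta_0$, using only the same coordinate of $Z$. In this section and Appendix \ref{app.expansion}, the symbols $e$, $\mu$, $Z$ and $\gamma$ denote these scalars.

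Let
\[
 W=Re,\qquad T=\log R,\qquad V=1+|e|+R,\qquad M_i=E[WT^i\mid A].
\]
Then $M_0=0$. By F1, the events $B_J=\{E[V^{2+\tau}\mid A]\le J\}$ increase with $J$ to an event of probability one. They depend on $A$ only.

For large $|\mu|$ we have $\log|Z|\approx\log|\mu|-T$. The first lemma says that $T$ carries information about the error of $\delta_0$.

\begin{lemma}\label{lem.k}
There is a smallest integer $k\ge1$ such that $P(M_k\ne0)>0$.
\end{lemma}
\begin{proof}
We have $|W|R^t\le V^{2+\tau}$ for $|t|\le\tau$. Hence $t\mapsto E[W\exp(tT)\mid A]$ is almost surely analytic in the strip $|\mathrm{Re}\,t|<\tau$, and its derivatives at $0$ are the $M_i$. If all $M_i$ vanished almost surely, this function would vanish on the imaginary axis. Uniqueness of Fourier transforms would give $E[W\mid T,A]=0$, that is, $E[e\mid\zeta]=0$. This contradicts the choice of coordinate.
\end{proof}

With this $k$, and for $L\ge1$, define
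\[
 \phi_L(z)=\{L+\log(1+|z|)\}^{-k},\qquad \rho=\log(1+|\mu|).
\]
Let $s(z)$ be one of the three functions $1$, $\sgn z$ (with $\sgn 0=1$) and $z/(1+|z|)$. Put $s_\infty=1$ in the first case and $s_\infty=\sgn\mu$ in the other two.

\begin{lemma}\label{lem.expansion}
Let $h$ be a function of $A$ with $|h|\le I_{B_J}$. There is a constant $C$, independent of $L\ge1$ and $\mu\in\mbR$, such that
\[
 \left|E\big[hWs(Z)\{\phi_L(Z)-\phi_L(\mu)\}\big]-s_\infty\binom{2k-1}{k}\frac{E[hM_k]}{(L+\rho)^{2k}}\right|
 \le C\left\{\frac1{(L+\rho)^{2k+1}}+\frac{\exp(-\tau\rho/4)}{L^{k+1}}\right\}
\]
and $E[I_{B_J}R^2\phi_L^2(Z)]\le C(L+\rho)^{-2k}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app.expansion}.
\end{proof}

Lemma \ref{lem.expansion} will give a gain for large $|\mu|$. The next lemma gives a gain on any bounded set. It is the only place where F2 is used.

\begin{lemma}\label{lem.compact}
For every $\mu_0>0$ there are $J$, $c_0>0$ and a choice of $s$ such that, for all $\mu\in\mbR$,
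\[
 G(\mu):=E[I_{B_J}Ws(Z)]\ge c_0I_{\{|\mu|\le\mu_0\}} .
\]
\end{lemma}
\begin{proof}
Suppose $f>0$ almost everywhere, and take $s=\sgn$. Since $M_0=0$,
\[
 G(\mu)=E\big[I_{B_J}Re\{\sgn(\mu+e)-\sgn\mu\}\big].
\]
The integrand is nonnegative. For $|\mu|\le\mu_0$ we obtain
\[
 G(\mu)\ge2\min\big(E[I_{B_J}|W|I_{\{e>\mu_0\}}],\ E[I_{B_J}|W|I_{\{e<-\mu_0\}}]\big).
\]
This is positive for large $J$, because $e$ has a positive density given $\zeta$.

Suppose $f$ is symmetric. Take $s(z)=z/(1+|z|)$ and any $J$ with $P(B_J)>0$. The map $(\xi,\zeta)\mapsto(-\xi,-\zeta)$ preserves the distribution, $R$ and $B_J$, and it reverses the sign of $e$. Hence $E[I_{B_J}Ws(\mu/R)]=0$ and
\[
 G(\mu)=E\big[I_{B_J}Re\{s((\mu+e)/R)-s(\mu/R)\}\big].
\]
This is positive for every $\mu$, because $s$ is strictly increasing and $e\ne0$ almost surely. It is continuous in $\mu$ by dominated convergence, and the lemma follows.
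\end{proof}

We now construct $\gamma$. The constants are chosen in the order $J_0$, $\mu_0$, $J$, $K$, $L$.

Choose $J_0$ with $\kappa:=\binom{2k-1}{k}E[|M_k|I_{B_{J_0}}]>0$, and let $h=-\sgn(M_k)I_{B_{J_0}}$. Since $E[hW]=0$, Lemma \ref{lem.expansion} with $s\equiv1$ gives a constant $C_0$ such that, for all $L\ge1$ and all $\mu$,
\begin{equation}\label{gain.L}
 E[hW\phi_L(Z)]\le-\frac{\kappa}{(L+\rho)^{2k}}+C_0\left\{\frac1{(L+\rho)^{2k+1}}+\frac{\exp(-\tau\rho/4)}{L^{k+1}}\right\}.
\end{equation}
Taking $L=1$, we find $\mu_0$ such that, for all $\mu$,
\begin{equation}\label{gain.1}
 E[hW\phi_1(Z)]\le-\frac{\kappa}{2(1+\rho)^{2k}}+2C_0I_{\{|\mu|\le\mu_0\}} .
\end{equation}
For this $\mu_0$, take $J$, $c_0$ and $s$ from Lemma \ref{lem.compact}. Write $\phi_L(Z)=\phi_L(\mu)+\{\phi_L(Z)-\phi_L(\mu)\}$ and apply Lemmas \ref{lem.compact} and \ref{lem.expansion} to the two terms. This gives a constant $C_1$, independent of $L$ and $\mu$, such that
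\begin{equation}\label{gain.s}
 -E[I_{B_J}Ws(Z)\phi_L(Z)]\le-\frac{c_0I_{\{|\mu|\le\mu_0\}}}{(L+\rho)^k}+C_1\left\{\frac1{(L+\rho)^{2k}}+\frac{\exp(-\tau\rho/4)}{L^{k+1}}\right\}.
\end{equation}
Let $K=(C_1+2)/\kappa$ and define
\begin{equation}\label{gamma}
 \gamma(Z,A)=\{Kh-I_{B_J}s(Z)\}\phi_L(Z)+L^{-k-1/2}h\,\phi_1(Z).
\end{equation}
By \eqref{gain.L}, \eqref{gain.1} and \eqref{gain.s},
\begin{align*}
 \mcL(\mu)\le{}&-\frac{2-KC_0/L}{(L+\rho)^{2k}}
 -\frac1{L^{k+1/2}}\left\{\frac{\kappa}{2(1+\rho)^{2k}}-\frac{KC_0+C_1}{L^{1/2}}\exp(-\tau\rho/4)\right\}\\
 &-\left\{\frac{c_0}{(L+\rho)^k}-\frac{2C_0}{L^{k+1/2}}\right\}I_{\{|\mu|\le\mu_0\}} .
\end{align*}
None of the constants depends on $L$. Fix $L$ so large that $KC_0\le L$, that the first expression in braces is at least $\kappa(1+\rho)^{-2k}/4$ for all $\rho\ge0$, and that the second is nonnegative for $|\mu|\le\mu_0$. Then
\[
 \mcL(\mu)\le-q(\mu),\qquad q(\mu)=\frac1{(L+\rho)^{2k}}+\frac{\kappa}{4L^{k+1/2}(1+\rho)^{2k}} .
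\]
The last assertion of Lemma \ref{lem.expansion} gives $\mcQ(\mu)\le Cq(\mu)$. Lemma \ref{lem.perturb} now proves Part 1 of Theorem \ref{thm.main}. \qed

\section{CASE II}\label{sec:CASEII}
This section proves Part 2 of Theorem \ref{thm.main}. Here $e=\xi-E[\xi\mid\zeta]$, so $e$ also has a moment of order greater than four.

\subsection{Admissibility for $p\le2$}
We give the known scale argument, in a symmetrized form like that of \cite{Eaton-1992}. Suppose that the risk of $\delta_0+\Delta(\delta_0,U)$ is nowhere larger than that of $\delta_0$. Fix $\sigma$; after rescaling we may take $\sigma=1$. For every $\theta$,
\[
 E\|\Delta(\theta+e,\zeta)\|^2\le-2E[e^\T\Delta(\theta+e,\zeta)],
\]
and so the left side is at most $4E\|e\|^2$. Let $h$ be Lipschitz with compact support, and put $H(x,\zeta)=E[h^2(x-e)\mid\zeta]$. Integration against $h^2(\theta)\rd\theta$ gives
\[
 \mathcal I:=\int E[\|\Delta(x,\zeta)\|^2H(x,\zeta)]\rd x\le2\int E\Big[\|\Delta(x,\zeta)\|\,\big\|E[e\,h^2(x-e)\mid\zeta]\big\|\Big]\rd x,
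\]
and $\mathcal I<\infty$. Let $e_*$ be a conditionally independent copy of $e$ given $\zeta$. By \eqref{case2} and the Cauchy--Schwarz inequality,
\begin{align*}
 \big\|E[e\,h^2(x-e)\mid\zeta]\big\|^2&=\big\|E[e\{h^2(x-e)-h^2(x-e_*)\}\mid\zeta]\big\|^2\\
 &\le4H(x,\zeta)\,E[\|e\|^2\{h(x-e)-h(x-e_*)\}^2\mid\zeta].
\end{align*}
A second application of that inequality yields
\[
 \mathcal I\le16\,E[\|e\|^2\|e-e_*\|^2]\int\|\nabla h\|^2\rd x .
\]
For $p\le2$ and any ball, we can take $h=1$ on the ball with $\int\|\nabla h\|^2$ arbitrarily small. Hence $E\|\Delta(\theta+e,\zeta)\|^2=0$ for almost every $\theta$, that is, $\int E\|\Delta(x,\zeta)\|^2\rd x=0$. Since $e$ has a density given $\zeta$, it follows that $\Delta=0$ almost surely under every $\theta$. As $\sigma$ was arbitrary, the two risk functions coincide.

\subsection{Inadmissibility for $p\ge3$}
The conditional covariance matrix of $e$ may change shape with $R$, so we shrink with a slowly changing matrix. For $0\le v\le1$ let $\Sigma_v=E[R^{1+v}ee^\T]$. This matrix is positive definite and is continuously differentiable in $v$. Fix a smooth function $v:[0,\infty)\to[0,1]$ with $v(0)=0$ and $v=1$ on $[1,\infty)$. For $L\ge1$ put
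\[
 v_L(z)=v\Big(\frac{\log\br z}{L}\Big),\qquad
 g_L(z)=\exp\Big(-\int_0^{\log\br z}v(t/L)\,\rd t\Big),\qquad
 \gamma_L(z)=-\frac{g_L(z)\,\Sigma_{v_L(z)}^{-1}z}{(1+z^\T\Sigma_{v_L(z)}^{-1}z)^{1/2}} .
\]
Note that $\br z^{-1}\le g_L(z)\le\min\{1,\exp(L)\br z^{-1}\}$. Let $\mcL_L$ and $\mcQ_L$ correspond to $\gamma_L$.

\begin{lemma}\label{lem.field}
If $p\ge3$, there are $L$ and $c>0$ such that $\mcL_L(\mu)\le-c\,g_L(\mu)/\br\mu$ for all $\mu$.
\end{lemma}
\begin{proof}
See Appendix \ref{app.field}.
\end{proof}

For this $L$ we have $\mcL_L(\mu)\le-c\br\mu^{-2}$. Since $\br\mu\le\br Z(1+R+\|e\|)$,
\[
 \mcQ_L(\mu)\le CE[R^2\br Z^{-2}]\le C\br\mu^{-2}E[R^2(1+R+\|e\|)^2].
\]
By Lemma \ref{lem.perturb}, $\delta_0$ is inadmissible. This completes the proof of Theorem \ref{thm.main}. \qed

\section{Independent errors}\label{sec:iid}
This section proves Theorem \ref{thm.iid}, under whose assumptions we work. In CASE II the known scale Pitman estimator is homogeneous of degree one. We show that it has a linear derivative at the origin, and must therefore be linear.

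\begin{lemma}\label{lem.linear}
In CASE II there is a $p\times N$ matrix $S$ such that $\delta_0(y)=Sy$ for almost every $y$.
\end{lemma}
\begin{proof}
Let $d_i^\T$ be the rows of $D$. For $\psi(\theta)$ equal to $1$ or to a coordinate of $\theta$, put
\[
 g_\psi(y)=\int\psi(\theta)\prod_{i=1}^Nf_0(y_i-d_i^\T\theta)\,\rd\theta .
\]
Regularity implies that $f_0(t)$ and $tf_0(t)$ are continuous and bounded. We claim that, for every $y$,
\begin{equation}\label{derivative}
 \lim_{\lambda\downarrow0}\frac{g_\psi(\lambda y)-g_\psi(0)}{\lambda}=\sum_{i=1}^Ny_i\int\psi(\theta)f_0'(-d_i^\T\theta)\prod_{l\ne i}f_0(-d_l^\T\theta)\,\rd\theta .
\end{equation}

Write the difference of the two products as a telescoping sum. Its $i$th term contains the difference quotient of the $i$th factor. If $\psi$ is a coordinate, express it as a linear combination of the $d_l^\T\theta$ with $l\ne i$, treat each $l$ separately, and absorb $d_l^\T\theta$ into the $l$th factor. That factor remains bounded, uniformly in $\lambda\le1$. If $\psi=1$, take any $l\ne i$. Among the rows other than $d_l$, choose a basis of $\mbR^p$ that contains $d_i$, and use the corresponding linear forms as variables of integration. Translation is continuous in $L^1$, and the difference quotients of $f_0$ converge to $f_0'$ in $L^1$. So the product of the $p$ basis factors converges in $L^1(\mbR^p)$. The remaining factors converge pointwise and boundedly. This proves \eqref{derivative}. The same bounds show that all the integrals converge absolutely.

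Since $f_0(0)>0$, we have $g_1(0)>0$. Pitman's estimator for known $\sigma=1$ is the vector $P(y)$ with coordinates $g_{\theta_j}(y)/g_1(y)$. By \eqref{derivative}, there is a matrix $S$ such that
\[
 P(\lambda y)=P(0)+\lambda Sy+o(\lambda)\qquad\text{for every }y .
\]
In CASE II, $P=\delta_0$ almost everywhere on $\{g_1>0\}$. By Fubini's theorem, for almost every $y$ we have $P(\lambda y)=\lambda\delta_0(y)$ for almost all small $\lambda>0$. Hence $P(0)=0$ and $\delta_0(y)=Sy$.
\end{proof}

The next step is the classical argument of \cite{KLR-1965,KLR-1973}.

\begin{lemma}\label{lem.normal}
In CASE II, if $\delta_0$ has finite risk, then $f_0$ is normal.
\end{lemma}
\begin{proof}
Equivariance gives $SD=I$, so the first row $(s_1,\dots,s_N)$ of $S$ has an entry $s_i\ne0$. Since $e=S\varepsilon$ has a finite second moment and the errors are independent, $E\varepsilon_1^2<\infty$. Let $\varphi$ be the characteristic function of $f_0$, and let $\psi=\varphi'/\varphi$ near $0$. If $D^\T t=0$, then $t^\T\varepsilon$ is a function of $\zeta$, so $E[e\exp(\mathrm i\,t^\T\varepsilon)]=0$. Therefore
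\begin{equation}\label{KLR}
 \sum_{l=1}^Ns_l\psi(t_l)=0\qquad\text{for all small }t\text{ with }D^\T t=0 .
\end{equation}

For each $l\ne i$, the row $d_i$ lies in the span of the rows other than $d_i$ and $d_l$. So there is a vector $t^{(l)}$ with $D^\T t^{(l)}=0$, $t^{(l)}_i=1$ and $t^{(l)}_l=0$. For small $h$, take successive differences of \eqref{KLR} with the steps $ht^{(l)}$, $l\ne i$. Every term but the $i$th is removed. Thus the differences of order $N-1$ of the continuous function $\psi$ vanish near $0$, and $\psi$ is a polynomial there.

Hence $\varphi$ is the exponential of a polynomial near $0$. A characteristic function that agrees with an entire function near $0$ agrees with it on the whole line. By Marcinkiewicz's theorem, the exponential of a polynomial is a characteristic function only if the degree is at most two; see \cite{Lukacs-1970} for both facts. So $f_0$ is normal.
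\end{proof}

Regularity of $f_0$ implies F2. If $\delta_0$ is admissible, its risk is finite, and CASE II holds by Part 1 of Theorem \ref{thm.main}. So $f_0$ is normal by Lemma \ref{lem.normal}. For normal errors, $\xi$ and $\zeta$ are independent and $E[e\mid\zeta]=E\xi+Rt_0(A)$. This vanishes almost surely exactly when $E\xi=0$, that is, when the least squares estimator is unbiased. Theorem \ref{thm.iid} now follows from Theorem \ref{thm.main}. \qed

\begin{remark}\label{rem.cauchy}
For a single sample with $f_0(t)\le C(1+|t|)^{-2}$ and $N\ge4$, F1 holds with $\tau=1/2$. Given $A$, the density of $(\xi,R)$ is proportional to $r^{N-2}\prod_if_0(x+ra_i)$, where the normalized residuals $a_i$ are almost surely distinct. At most one of the numbers $|x+ra_i|$ is smaller than $c(A)(|x|+r)$. Integrating out $x$ against that factor bounds the conditional moment by a multiple of $\int_0^\infty r^{N-2}(1+r)^{5/2-2(N-1)}\rd r$, which is finite.
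\end{remark}

\section{Generalized Bayes estimators}\label{sec:bayes}
\subsection{Proof of Theorem \ref{thm.bayes}}
Let $\chi=0$ in CASE I and $\chi=1$ in CASE II. The hypothesis is then $0\le\beta\le2\chi$. Under F3 the function $t_0$ is bounded. Replacing $(X,U)$ by $(\delta_0,U)$ therefore preserves \eqref{model} and F3, and it does not affect $\delta_\pi$. So in CASE II we may assume $E[\xi\mid\zeta]=0$.

For $i\ge1$ and $1\le j\le\infty$, we use the priors $k_i(\mu,\sigma)\pi_j(\mu)\rd\mu\,\rd\sigma/\sigma$ with
\begin{equation}\label{sequence}
 k_i(\mu,\sigma)=\exp\Big(-\frac{\log\br\mu+|\log\sigma|}{i}\Big),\qquad
 \pi_j(\mu)=\frac{\pi(\mu)}{(1+\br\mu/j)^{\beta}} .
\end{equation}
By \eqref{index}, they are finite for $j<\infty$. Write
\[
 m_j=m_{\pi_j},\qquad\gamma_{ij}=-m_j(k_iw)/m_j(k_i),\qquad\bar k_i=k_i(z,r).
\]

\begin{lemma}\label{lem.posterior}
There are constants $i_0$, $c$ and $C$ such that, for $i\ge i_0$ and $1\le j\le\infty$, almost everywhere,
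\[
 c\le\frac{m_\infty(k_i)}{\bar k_i\br z^{\beta-p}}\le C,\qquad
 \|\gamma_{ij}\|+\|\gamma_\pi\|\le\frac{C}{\br z^{\chi}},\qquad
 \|\gamma_{i\infty}-\gamma_\pi\|\le\frac{C}{i\br z^{\chi}} .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app.posterior}.
\end{proof}

Let $\rd\Pi=\br z^{\beta-p}\rd\varsigma$. Since $\beta\le2\chi$,
\begin{equation}\label{growth}
 \int\frac{\bar k_i}{\br z^{2\chi}}\,\rd\Pi\le C\int\frac{\rd z}{\br z^{p+1/i}}\int_0^\infty\exp\Big(-\frac{|\log r|}{i}\Big)\frac{\rd r}{r}\le Ci^2 .
\end{equation}
As $\gamma_\pi$ is bounded, $\delta_\pi$ has bounded risk. Suppose that the risk of $\delta_\pi+r\Delta$ is nowhere larger. For $j<\infty$, Lemma \ref{lem.blyth} gives
\begin{equation}\label{blyth.ij}
 \int\|\Delta\|^2m_j(k_i)\rd\varsigma\le2\int\|\Delta\|\,\|\gamma_\pi-\gamma_{ij}\|\,m_j(k_i)\rd\varsigma\le4\int\|\gamma_\pi-\gamma_{ij}\|^2m_j(k_i)\rd\varsigma .
\end{equation}
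As $j\to\infty$, $m_j(k_i)$ increases to $m_\infty(k_i)$ and $\gamma_{ij}\to\gamma_{i\infty}$. By Lemma \ref{lem.posterior} and \eqref{growth}, dominated convergence applies to the last integral. Monotone convergence then shows that $\Delta\in L^2(m_\infty(k_i)\rd\varsigma)$, so dominated convergence applies to the middle integral too. Hence \eqref{blyth.ij} holds for $j=\infty$. Using Lemma \ref{lem.posterior} and \eqref{growth} again, we obtain
\begin{equation}\label{blyth.i}
 \int\|\Delta\|^2\bar k_i\,\rd\Pi\le C,\qquad
 \int\|\Delta\|^2\bar k_i\,\rd\Pi\le C\int\|\Delta\|\frac{\bar k_i}{i\br z^{\chi}}\,\rd\Pi,
\end{equation}
with $C$ independent of $i$.

Let $i\to\infty$, so that $\bar k_i$ increases to $1$. The first inequality gives $\Delta\in L^2(\Pi)$. The functions $\bar k_i/(i\br z^\chi)$ are bounded in $L^2(\Pi)$ by \eqref{growth} and tend to zero pointwise, so they tend to zero weakly. The second inequality therefore gives $\Delta=0$ almost everywhere. Since the data have a density under every parameter value, $\delta_\pi$ is admissible. \qed

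\subsection{Proof of Theorem \ref{thm.spherical}}
We smooth $f$ by mixing over scales. Write $f(y)=f_*(\|y\|)$ and define the density
\[
 \bar f(y)=\frac1{\log2}\int_1^2\lambda^{-N}f(y/\lambda)\frac{\rd\lambda}{\lambda}
 =\frac{\|y\|^{-N}}{\log 2}\int_{\|y\|/2}^{\|y\|}t^{N-1}f_*(t)\,\rd t .
\]
It is spherically symmetric, and it satisfies F3 by Markov's inequality.

Take $\pi(\mu)=\|\mu\|^{2-p}$, so that the prior \eqref{prior} is $\|\theta\|^{2-p}\sigma^{-3}\rd\theta\,\rd\sigma$. Integrating out $\sigma$ shows that, under $\bar f$, $\delta_\pi$ is the mean of the density proportional to
\[
 \|\theta\|^{2-p}(\|x-\theta\|^2+\|u\|^2)^{-N/2-2}.
\]
This does not involve $\bar f$. So $\delta_\pi$ is the estimator obtained for normal errors, which is \eqref{harmonic} \citep{Maruyama-2003}.

The risk of any estimator at $(\theta,\sigma)$ under $\bar f$ is the integral over $1\le\lambda\le2$, against $\lambda\,\rd\lambda/\log2$, of its risk at $(\theta,\lambda\sigma)$ under $f$. So an estimator that is as good as $\delta_{\mathrm H}$ under $f$ is as good as $\delta_{\mathrm H}$ under $\bar f$. By the preceding proof it equals $\delta_{\mathrm H}$ almost everywhere, and hence has the same risk under $f$. \qed

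\appendix
\section{Proof of Lemma \ref{lem.expansion}}\label{app.expansion}
Let $\Lambda=\log(1+|Z|)-\rho$ and $\Gamma=1+|T|+\log(1+|e|)$. Since
\[
 |\log(1+|Z|)-\log(1+|\mu+e|)|\le|T|,\qquad|\log(1+|\mu+e|)-\rho|\le\log(1+|e|),
\]
we have $1+|\Lambda|\le\Gamma$. For each fixed $l$, the function $R|\log R|^l$ is bounded near $R=0$, so
\begin{equation}\label{A.moment}
 (|W|+R^2)\Gamma^l\le CV^{2+\tau/2}.
\end{equation}
Also $E[I_{B_J}V^{2+\tau}]\le J$. Any $t$ between $\rho$ and $\rho+\Lambda$ is nonnegative, and hence
\begin{equation}\label{A.compare}
 L+\rho\le(L+t)\Gamma .
\end{equation}
In particular $\phi_L(Z)\le\Gamma^k(L+\rho)^{-k}$. Together with \eqref{A.moment}, this proves the last assertion of the lemma.

By Taylor's theorem and \eqref{A.compare},
\begin{equation}\label{A.taylor}
 \left|\phi_L(Z)-\phi_L(\mu)-\sum_{i=1}^k\binom{k+i-1}{i}\frac{(-\Lambda)^i}{(L+\rho)^{k+i}}\right|\le\frac{C\Gamma^{3k+2}}{(L+\rho)^{2k+1}} .
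\end{equation}
We claim that, for $1\le i\le k$,
\begin{equation}\label{A.replace}
 |s(Z)(-\Lambda)^i-s_\infty T^i|\le C\Gamma^kV^{\tau/2}\exp(-\tau\rho/4).
\end{equation}
If $V>\exp(\rho/2)/2$, this holds because the left side is at most $2\Gamma^k$. Suppose $V\le\exp(\rho/2)/2$. Then
\[
 \exp(\Lambda+T)=\frac{R+|\mu+e|}{1+|\mu|}
\]
differs from $1$ by at most $V\exp(-\rho)\le\exp(-\rho/2)/2$. So $|\Lambda+T|\le\exp(-\rho/2)$. Moreover $|e|<|\mu|$, so $Z$ has the sign of $\mu$, and
\[
 1+|Z|=\frac{R+|\mu+e|}{R}\ge\frac{\exp(\rho)/2}{V}\ge\exp(\rho/2).
\]
Thus $|s(Z)-s_\infty|\le\exp(-\rho/2)$ for each of the three choices of $s$, and \eqref{A.replace} follows.

Multiply the expansion \eqref{A.taylor} by $hWs(Z)$ and take expectations. By \eqref{A.moment}, the remainder contributes at most $C(L+\rho)^{-2k-1}$. By \eqref{A.moment} and \eqref{A.replace}, replacing $s(Z)(-\Lambda)^i$ by $s_\infty T^i$ costs at most $CL^{-k-1}\exp(-\tau\rho/4)$. Finally, $E[hWT^i]=E[hM_i]$, which is zero for $i<k$. \qed

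\section{Proof of Lemma \ref{lem.field}}\label{app.field}
Let $q_L(z)=g_L(z)/\br z$, so that $q_L(z)\ge\br z^{-2}$. Let $\nabla$ denote the Jacobian matrix. Uniformly in $L\ge1$,
\begin{equation}\label{B.bounds}
 \|\gamma_L(z)\|\le C,\qquad\|\nabla\gamma_L(z)\|\le Cq_L(z),\qquad\frac{q_L(z)}{q_L(\mu)}\le\max\Big(1,\frac{\br\mu}{\br z}\Big)^2 .
\end{equation}
By \eqref{case2},
\begin{equation}\label{B.linear}
 \mcL_L(\mu)=E\big[R\,e^\T\{\gamma_L((\mu+e)/R)-\gamma_L(\mu/R)\}\big].
\end{equation}
If the lemma fails, there are $L_j\to\infty$ and $\mu_j$ with $\liminf\mcL_{L_j}(\mu_j)/q_{L_j}(\mu_j)\ge0$. After passing to a subsequence, either $\mu_j$ converges or $\|\mu_j\|\to\infty$.

Suppose $\mu_j\to\mu$. The fields $\gamma_{L_j}$ converge boundedly and locally uniformly to minus the gradient of the strictly convex function $(1+z^\T\Sigma_0^{-1}z)^{1/2}$. So \eqref{B.linear} has a negative limit. Since $q_{L_j}(\mu_j)\to1/\br\mu$, this is a contradiction.

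Suppose $\|\mu_j\|\to\infty$. We may assume that $\mu_j/\|\mu_j\|\to y_0$ and $v_{L_j}(\mu_j)\to v_0$. The event $\|e\|>\|\mu_j\|/2$ contributes to the ratio at most
\[
 C\br{\mu_j}^2E[R\|e\|I_{\{\|e\|>\|\mu_j\|/2\}}],
\]
which tends to zero because $E[R\|e\|^3]<\infty$. On the complement, the integrand of the ratio is
\begin{equation}\label{B.integrand}
 \frac1{q_{L_j}(\mu_j)}\int_0^1e^\T\nabla\gamma_{L_j}\Big(\frac{\mu_j+te}{R}\Big)e\,\rd t .
\end{equation}
By \eqref{B.bounds}, it is dominated by the integrable variable $C\|e\|^2(1+R)^2$.

The rescaled fields $y\mapsto\gamma_{L_j}(\|\mu_j\|y)/g_{L_j}(\mu_j)$ converge with their first derivatives, locally uniformly on $\mbR^p\setminus\{0\}$, to $-\Sigma_{v_0}^{-1}F(y)$, where
\[
 F(y)=\frac{\|y\|^{-v_0}\,y}{(y^\T\Sigma_{v_0}^{-1}y)^{1/2}} .
\]
By homogeneity, $\nabla F(y_0/R)=R^{1+v_0}\nabla F(y_0)$. Dominated convergence in \eqref{B.integrand} now shows that the ratio tends to
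\[
 -E[R^{1+v_0}e^\T\Sigma_{v_0}^{-1}\nabla F(y_0)e]=-\operatorname{tr}\nabla F(y_0)=-\frac{p-1-v_0}{(y_0^\T\Sigma_{v_0}^{-1}y_0)^{1/2}} .
\]
This is negative for $p\ge3$, which is again a contradiction. \qed

\section{Proof of Lemma \ref{lem.posterior}}\label{app.posterior}
All constants below are independent of $i$, $j$, $z$, $r$ and $\omega$. Let $\epsilon=\min(1,\nu-4)/8$ and $i_0=3/\epsilon$. By decreasing $\alpha$ in \eqref{index}, we may assume $\alpha\le\epsilon$. Put
\[
 \Psi(t)=t^\beta(1+t/j)^{-\beta},\qquad P(z)=\br z^{-p}\Psi(\br z),\qquad\Theta=\br w(R+1/R)\ge2 .
\]
The function $\Psi$ is nondecreasing, and $\Psi(\lambda t)\le\lambda^2\Psi(t)$ for $\lambda\ge1$. By \eqref{index},
\begin{equation}\label{C.prior}
 \pi_j(\mu)\ge cP(\mu),\qquad\pi_j(\mu)+\|\mu\|\,\|\nabla\pi_j(\mu)\|\le C\frac{\min(1,\|\mu\|)^\alpha}{\|\mu\|^p}\Psi(\br\mu).
\end{equation}
In terms of $t=R\br w$, condition F3 gives
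\begin{equation}\label{C.Q}
 Q_\omega\le C\br w^{-N}(1+t)^{-\nu}\,\rd w\,\frac{\rd t}{t},\qquad\int R^2\,\rd Q_\omega\ge c .
\end{equation}
Since $R\le t$ and $\Theta\le\br w^2(t+1/t)$,
\begin{equation}\label{C.moment}
 \int\br w^2\Theta^{2\epsilon}R^2(1+R)^2\,\rd Q_\omega\le C\int\br w^{4\epsilon-N}\rd w\int_0^\infty\frac{t^2(t+1/t)^{2\epsilon}}{(1+t)^{\nu-2}}\frac{\rd t}{t}\le C .
\end{equation}

\subsection{An upper bound}
We show that
\begin{equation}\label{C.upper}
 m_j(\br w^2\Theta^{2\epsilon})\le CP(z).
\end{equation}
Let $\Omega$ be the ball $\{w:\br w\le\br z/4\}$, which is empty unless $\br z\ge4$. For $w\in\Omega$ we have $\br z/2\le\|z-w\|\le2\br z$. With $\mu=R(z-w)$, it follows from \eqref{C.prior} that
\begin{equation}\label{C.inner}
 R^{p+2}\{\pi_j(\mu)+\|\mu\|\,\|\nabla\pi_j(\mu)\|\}\le CR^2(1+R)^2P(z),\qquad w\in\Omega .
\end{equation}
By \eqref{C.moment}, the contribution of $\Omega$ to \eqref{C.upper} is at most $CP(z)$.

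For $w\notin\Omega$ we have $\|z-w\|\le5\br w$. So $\|\mu\|\le5t$ and $\Psi(\br\mu)\le C(1+t)^2\Psi(\br z)$. Also $\min(1,\|\mu\|)\le t\|z-w\|/\br w$. The contribution of the complement of $\Omega$ is therefore at most
\[
 C\Psi(\br z)\int_0^\infty\frac{t^{2+\alpha}(t+1/t)^{2\epsilon}}{(1+t)^{\nu-2}}\frac{\rd t}{t}\int_{w\notin\Omega}\br w^{4\epsilon-N-\alpha}\|z-w\|^{\alpha-p}\,\rd w .
\]
The first integral is finite. Splitting the second at $\|z-w\|=\br z$ bounds it by $C\br z^{4\epsilon-N}\le C\br z^{-p}$. This proves \eqref{C.upper}.

\subsection{The weights}
Let $h=k_i(R(z-w),r/R)/\bar k_i$. The inequality $\br{x+y}\le\sqrt2\br x\br y$ gives
\[
 \big|\log\br{R(z-w)}-\log\br z\big|\le2\log\Theta .
\]
Hence $|\log h|\le(3/i)\log\Theta$. For $i\ge i_0$, it follows that
\begin{equation}\label{C.h}
 \Theta^{-\epsilon}\le h\le\Theta^\epsilon,\qquad|h-1|\le Ci^{-1}\Theta^{2\epsilon}.
\end{equation}
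By \eqref{C.Q} and \eqref{C.moment}, there is a constant $K$ with $\int_{\Theta\le K}R^2\rd Q_\omega\ge c$. On $\{\Theta\le K\}$, the quantities $R$, $h$ and $\br{R(z-w)}/\br z$ are bounded above and away from zero. By \eqref{C.prior}, \eqref{C.upper} and \eqref{C.h},
\begin{equation}\label{C.mass}
 cP(z)\le m_j(1)\le CP(z),\qquad cP(z)\le m_j(h)\le CP(z),\qquad|m_j(h-1)|\le Ci^{-1}P(z).
\end{equation}
For $j=\infty$, this gives the first assertion of the lemma.

\subsection{The first moments}
Let $\psi$ be either $1$ or $i(h-1)$, so that $|\psi|\le C\Theta^{2\epsilon}$. We claim that
\begin{equation}\label{C.first}
 \|m_j(\psi w)\|\le CP(z)\br z^{-\chi}.
\end{equation}
If $\chi=0$ or $\br z<4$, this follows from \eqref{C.upper}. Otherwise put $F(w,R)=\psi R^{p+2}\pi_j(R(z-w))$. On $\Omega$ we have $\|\nabla_w\log h\|\le1/(i\|z-w\|)\le2/(i\br z)$. So \eqref{C.inner} and \eqref{C.h} give
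\begin{equation}\label{C.F}
 |F(w,R)|+\br z\|\nabla_wF(w,R)\|\le C\Theta^{2\epsilon}R^2(1+R)^2P(z),\qquad w\in\Omega .
\end{equation}
Since $E[\xi\mid\zeta]=0$, we have $\int wF(0,R)\,\rd Q_\omega=0$ for almost every $\omega$. Hence
\[
 m_j(\psi w)=\int_{w\in\Omega}w\{F(w,R)-F(0,R)\}\rd Q_\omega+\int_{w\notin\Omega}wF(w,R)\,\rd Q_\omega-\int_{w\notin\Omega}wF(0,R)\,\rd Q_\omega .
\]
Because $\Theta$ increases with $\|w\|$, the mean value theorem, \eqref{C.F} and \eqref{C.moment} bound the first term by $CP(z)/\br z$. Outside $\Omega$ we have $\|w\|\le4\br w^2/\br z$. So the same bound holds for the second term by \eqref{C.upper}, and for the third by \eqref{C.F} at $w=0$ and \eqref{C.moment}. This proves \eqref{C.first}.

Finally, let $\gamma_j=-m_j(w)/m_j(1)$, so that $\gamma_\infty=\gamma_\pi$. Then
\[
 \gamma_{ij}-\gamma_j=-\frac{m_j((h-1)w)+\gamma_j\,m_j(h-1)}{m_j(h)} .
\]
By \eqref{C.mass} and \eqref{C.first}, $\|\gamma_j\|\le C\br z^{-\chi}$ and $\|\gamma_{ij}-\gamma_j\|\le Ci^{-1}\br z^{-\chi}$. The remaining two assertions follow. \qed

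\end{document}
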